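\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathrm{F}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\LS}{\mathrm{Lsc}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{The dual cone and the purely non-compact elements of the Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Elliott, Robert, and Santiago that identifies the purely non-compact Cuntz classes of a C*-algebra absorbing the Jiang-Su algebra with the dual of its cone of functionals. Choquet's theory of weakly complete cones is replaced by the separation of two convex sets in $\R^n$. The same separation argument shows that, for a separable C*-algebra, the dual cone contains every lower semicontinuous linear function.
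\end{abstract}

\maketitle

\section{Introduction}

For a C*-algebra $A$ that absorbs the Jiang-Su algebra $Z$, much of the Cuntz semigroup $\Cu(A)$ is determined by traces. Brown, Perera, and Toms made this precise for simple, unital, exact algebras of stable rank one (see \cite{bpt}). For arbitrary $A$ the appropriate tracial invariant is the cone $\F(\Cu(A))$ of functionals on $\Cu(A)$, or equivalently, the cone of lower semicontinuous 2-quasitraces. Elliott, Robert, and Santiago defined a dual $\LL(\F(\Cu(A)))$ for this cone. They proved in \cite[Theorem 6.6]{ers} that if $A$ absorbs $Z$, then this dual is isomorphic to the semigroup of purely non-compact elements of $\Cu(A)$. Our purpose is to give a simpler proof of their theorem, in its full generality.

The difficult point is to approximate an abstract element of the dual cone from below by an \emph{increasing} sequence of functions coming from the algebra. In \cite[Section 5]{ers} this is done by passing to an ideal and to a cancellative subcone, identifying the topology of that subcone with a weak topology, and applying the Hahn-Banach theorem in a space of continuous functions. The resulting measures are represented by means of Choquet's theory of weakly complete cones, and an error term is then absorbed. Robert's proof for abstract Cuntz semigroups (\cite[Theorem 3.2.1]{robert}), which is the simplest one that we know, has the same steps. None of them will be needed here, and no result of \cite{ers} will be assumed.

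In Section 2 we list the facts about the Cuntz semigroup that we take from the literature, and prove three known properties of functionals.

Section 3 contains the new step, Theorem \ref{separation}. Its proof looks at finitely many elements of $\Cu(A)$ at a time, so that only a separating hyperplane in $\R^n$ is required. A reduction to finite dimensions was used for non-cancellative cones by Keimel in \cite{keimel}, following Goubault-Larrecq's proof of the Schr\"oder-Simpson theorem (\cite{gl}). It expresses a lower semicontinuous linear function as a pointwise supremum of evaluations, but leaves open whether these can be taken to be directed (see \cite{keimel2}). We obtain a single evaluation that serves for a whole convex set of functionals, and this is what produces increasing sequences. (For a separation theorem concerning subcones, see \cite[Appendix A]{aprt}.)

In Section 4 we deduce the theorem of Elliott, Robert, and Santiago (Theorem \ref{main}). The comparison arguments there are shortened versions of those of \cite[Section 6]{ers}, arranged around a form of the notion of softness of Antoine, Perera, and Thiel (see \cite[Section 5.3]{apt} and \cite[Section 4]{tv}). The computation of $\Cu(Z)$ is not used. The last section, which is not part of the proof, gives a further consequence of Theorem \ref{separation}.

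\section{Preliminary results}

\subsection{The Cuntz semigroup}
Throughout, $A$ is a C*-algebra and $S=\Cu(A)$ is the ordered semigroup of Cuntz classes $[a]$ of elements $a\in(A\otimes\mathcal K)^+$. Let us write $x'\ll x$ if every increasing sequence whose supremum majorizes $x$ has a term majorizing $x'$. By \cite{cei}, increasing sequences in $S$ have suprema, which are preserved by addition and by the maps induced by homomorphisms; the relation $\ll$ is additive; and
\[
[a]=\sup_{t>0}\,[(a-t)_+],\qquad [(a-t)_+]\ll[(a-s)_+]\quad\hbox{for }t>s\geq0.
\]
It follows that if $x'\ll x$ then $x'\ll x''\ll x$ for some $x''$, and that if $z\ll x+y$ then $z\leq x'+y'$ for some $x'\ll x$ and $y'\ll y$. By \cite[Lemma 7.2]{rw},
\begin{equation}\label{complement}
\hbox{if }x'\ll x\leq y\hbox{ then }x'+z\leq y\leq x+z\hbox{ for some }z\in S.
\end{equation}

The semigroup $S$ is called almost unperforated if $x\leq y$ whenever $(k+1)x\leq ky$ for some $k\in\N$. We shall use the following results of R\o rdam.
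\begin{itemize}
\item[(R1)] Let $S$ be almost unperforated. If $x\leq my$ for some $m\in\N$, and $D(x)<1$ for every additive order preserving map $D\colon S\to[0,\infty]$ with $D(y)=1$, then $x\leq y$ (\cite[Proposition 3.2]{rordam}).
\item[(R2)] If $A$ absorbs $Z$ then $S$ is almost unperforated (\cite[Theorem 4.5]{rordam}).
\item[(R3)] If $A$ absorbs $Z$, then for all $x\in S$ and $k\in\N$ there is $y\in S$ with $ky\leq x\leq(k+1)y$.
\end{itemize}
For (R3), recall that $k[e]\leq[1]\leq(k+1)[e]$ for some $e\in Z^+$, whence $k[a\otimes e]\leq[a\otimes1]\leq(k+1)[a\otimes e]$ (\cite[Lemmas 4.1 and 4.2]{rordam}). The map $z\mapsto z\otimes1$ is approximately unitarily equivalent to an isomorphism $Z\to Z\otimes Z$ (\cite{js}). So if $A$ absorbs $Z$ then $[a]\mapsto[a\otimes1]$ is an isomorphism of $\Cu(A)$ onto $\Cu(A\otimes Z)$, and (R3) follows.

\subsection{Functionals}
A functional is an additive order preserving map $S\to[0,\infty]$ that vanishes at $0$ and preserves suprema of increasing sequences. The functionals form a cone $\F(S)$ under pointwise addition and multiplication by scalars in $(0,\infty)$. In the topology of $\F(S)$, a net $(\lambda_i)$ converges to $\lambda$ exactly when
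\begin{equation}\label{topology}
\limsup\lambda_i(x')\leq\lambda(x)\leq\liminf\lambda_i(x)\quad\hbox{for all }x'\ll x.
\end{equation}

Parts (i) and (ii) of the next lemma come from \cite{ers}, where the argument for (ii) is credited to Kirchberg. Part (iii) comes from \cite[Section 2.2]{robert}. We include their proofs.

\begin{lemma}\label{functionals}
(i) Let $D\colon S\to[0,\infty]$ be additive and order preserving, with $D(0)=0$. Then $\widetilde D(x):=\sup_{x'\ll x}D(x')$ is a functional, and $D(x')\leq\widetilde D(x)\leq D(x)$ for $x'\ll x$.

(ii) Every net in $\F(S)$ has a convergent subnet.

(iii) Every additive function $f\colon\F(S)\to[0,\infty]$ preserves the pointwise order.
\end{lemma}

\begin{proof}
(i) The inequalities are clear, and $\widetilde D$ is order preserving. It is additive because the sums $x'+y'$, with $x'\ll x$ and $y'\ll y$, are cofinal in $\{z\mid z\ll x+y\}$. It preserves suprema because $x'\ll\sup x_n$ implies $x'\ll x_n$ for some $n$.

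(ii) By Tychonoff's theorem, some subnet converges pointwise to a map $D$ as in (i). This subnet satisfies \eqref{topology} with $\lambda=\widetilde D$.

(iii) Let $\lambda\leq\mu$. Set $D(x)=\mu(x)-\lambda(x)$ if $\mu(x)<\infty$, and $D(x)=\infty$ otherwise. Then $D$ is additive and $\lambda+D=\mu$. If $x'\ll x\leq y$ and $\mu(y)<\infty$, then with $z$ as in \eqref{complement},
\[
D(y)\geq\mu(x'+z)-\lambda(x+z)\geq\mu(x')-\lambda(x).
\]
Taking the supremum over $x'$ gives $D(y)\geq D(x)$. So (i) applies, $\lambda+\widetilde D=\mu$, and $f(\lambda)\leq f(\mu)$.
\end{proof}

\section{The dual cone of $\F(\Cu(A))$}

Let $\LS(\F(S))$ be the set of lower semicontinuous functions $\F(S)\to[0,\infty]$ that are linear (additive, homogeneous, and zero at $0$), with the pointwise order and addition. It contains the function $\widehat x(\lambda):=\lambda(x)$ for each $x\in S$. The dual cone $\LL(\F(S))$ consists of the suprema of those increasing sequences $(h_n)$ in $\LS(\F(S))$ such that, for all $n$,
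\begin{equation}\label{L}
h_n\hbox{ is continuous at $\lambda$ whenever }h_{n+1}(\lambda)<\infty.
\end{equation}

Let us first check that $\widehat x$ lies in the dual cone. The averaging argument is a variant of \cite[Proposition 5.3]{ers} and \cite[Section 3.1]{robert}.

\begin{proposition}\label{inL}
For every $x\in S$ we have $\widehat x\in\LL(\F(S))$.
\end{proposition}

\begin{proof}
Let $x=[a]$. The function $\phi_\lambda(t)=\lambda([(a-t)_+])$ is decreasing in $t$ and tends to $\lambda(x)$ as $t\to0$. Hence the linear functions
\[
h_n(\lambda)=2^n\int_{2^{-n}}^{2^{1-n}}\phi_\lambda(t)\,dt
\]
increase to $\widehat x$. Let $\lambda_i\to\lambda$, $s=2^{-n}$, and $\delta=s/m$, where $m\geq4$. Comparing the integrals with Riemann sums and using \eqref{topology}, we get
\begin{align*}
\liminf s\,h_n(\lambda_i)&\geq\liminf\delta\sum_{k=1}^{m}\phi_{\lambda_i}(s+k\delta)
\geq\delta\sum_{k=1}^{m}\phi_\lambda(s+k\delta)\geq\int_{s+\delta}^{2s}\phi_\lambda,\\
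\limsup s\,h_n(\lambda_i)&\leq\limsup\delta\sum_{k=0}^{m-1}\phi_{\lambda_i}(s+k\delta)
\leq\delta\sum_{k=0}^{m-1}\phi_\lambda(s+k\delta-\delta)\leq\int_{s-2\delta}^{2s}\phi_\lambda.
\end{align*}
As $m\to\infty$ the first integral tends to $s\,h_n(\lambda)$, so $h_n$ is lower semicontinuous. If $h_{n+1}(\lambda)<\infty$ then the second integral has the same limit, which gives \eqref{L}.
\end{proof}

Let us call $K\subseteq\F(S)$ convex if $t\lambda+(1-t)\mu\in K$ for all $\lambda,\mu\in K$ and $0<t<1$. For $f\in\LS(\F(S))$, both $\Set(f):=\{\lambda\mid f(\lambda)>1\}$ and its complement are convex. By homogeneity, $\Set(g)\subseteq\Set(f)$ is equivalent to $g\leq f$.

\begin{theorem}\label{separation}
Let $f\in\LS(\F(S))$, and let $K$ be a convex set with $\overline K\subseteq\Set(f)$. Then there is a function $g=\widehat x/m$, with $x\in S$ and $m\in\N$, such that $K\subseteq\Set(g)$ and $g\leq f$.
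\end{theorem}

\begin{proof}
Suppose that there is no such $g$. Let us show that for every non-empty finite set $E\subseteq S$ and every $\delta>0$ there are $\lambda\in K$ and $\mu\in\F(S)$ with
\begin{equation}\label{pair}
f(\mu)\leq1+\delta\quad\hbox{and}\quad\min(\lambda(x),1/\delta)\leq\mu(x)+\delta\ \hbox{ for all }x\in E.
\end{equation}

Set $B=\{\mu\mid f(\mu)\leq1\}$, and let $E_0$ consist of those $x\in E$ for which $\widehat x$ is bounded on $B$. Consider the following convex subsets of $\R^{E_0}$:
\begin{align*}
U&=\{\,\lambda|_{E_0}\mid\lambda\in K\hbox{ is finite on }E_0\,\},\\
V&=\{\,v\mid\hbox{there is $\mu\in B$ with $v_x<\mu(x)+\delta$ for all }x\in E_0\,\}.
\end{align*}
Assume that they are disjoint. As $V$ is open and contains $0$, there is $t\in\R^{E_0}$ such that $t\cdot v<1$ on $V$ and $t\cdot u\geq1$ on $U$ (take $t=0$ if $U$ is empty). Since $V$ is downward closed, $t\geq0$. For $\mu\in B$ we have $\sum t_x(\mu(x)+\delta)\leq1$, and so $\sup_{\mu\in B}\sum t_x\mu(x)<1$, whether or not $t=0$. By the definition of $E_0$, we can therefore choose rational numbers $q_x>t_x$ such that
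\[
g:=\sum_{x\in E_0}q_x\widehat x
\]
is at most $1$ on $B$; that is, $g\leq f$. If $\lambda\in K$, then either $\lambda$ is infinite somewhere on $E_0$ and $g(\lambda)=\infty$, or $u=\lambda|_{E_0}$ belongs to $U$ and $g(\lambda)=q\cdot u>t\cdot u\geq1$. Clearing denominators, we see that $g$ is a function of the kind supposed not to exist.

Thus $U$ meets $V$: there are $\lambda\in K$ and $\mu_0\in B$ with $\lambda<\mu_0+\delta$ on $E_0$. For each $x\in E\setminus E_0$ choose $\nu_x\in B$ with $\nu_x(x)\geq|E|/\delta^2$. Then $\lambda$ and $\mu=\mu_0+\frac{\delta}{|E|}\sum\nu_x$ satisfy \eqref{pair}.

These pairs form a net $(\lambda_i,\mu_i)$, indexed by $i=(E,\delta)$ with $E$ increasing and $\delta$ decreasing. Pass to a subnet along which $\lambda_i\to\lambda$ and $\mu_i\to\mu$. Then $f(\lambda)>1$ because $\lambda\in\overline K$, and $f(\mu)\leq1$ by lower semicontinuity. However, \eqref{topology} and \eqref{pair} give
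\[
\lambda(x')\leq\liminf\lambda_i(x')\leq\limsup\mu_i(x')\leq\mu(x)\quad\hbox{for all }x'\ll x.
\]
So $\lambda\leq\mu$, contrary to Lemma \ref{functionals} (iii).
\end{proof}

\begin{corollary}\label{sandwich}
Let $(h_n)$ be an increasing sequence in $\LS(\F(S))$ satisfying \eqref{L}, and let $0<r<s$. For each $n$ we have $\overline{\Set(rh_n)}\subseteq\Set(sh_{n+1})$, and there are $x\in S$ and $m\in\N$ with $rh_n\leq\widehat x/m\leq sh_{n+1}$.
\end{corollary}

\begin{proof}
If $\lambda\in\overline{\Set(rh_n)}$, then either $h_{n+1}(\lambda)=\infty$ or, by \eqref{L}, $h_{n+1}(\lambda)\geq h_n(\lambda)\geq1/r$. This proves the inclusion. Now apply the theorem to $K=\Set(rh_n)$ and $f=sh_{n+1}$.
\end{proof}

\section{The purely non-compact elements of the Cuntz semigroup}

Let us identify the closed two-sided ideals of $A$ with those of $A\otimes\mathcal K$, and indicate passage to the quotient by an ideal $I$ with the subscript $I$. An element $x\in S$ is purely non-compact if, for every $I$, the relation $x_I\ll x_I$ implies $2x_I=x_I$. Let us call $x$ \emph{soft} if
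\[
\lambda(x')<\lambda(x)\quad\hbox{whenever }x'\ll x,\ \lambda\in\F(S),\hbox{ and }0<\lambda(x)<\infty.
\]
The soft elements include $0$. They are closed under addition, since $z\ll x+y$ implies $z\leq x'+y'$ for some $x'\ll x$ and $y'\ll y$.

\begin{lemma}\label{comparison}
Let $S$ be almost unperforated and let $\widehat x\leq\widehat y$. If $x$ is soft, or if no functional satisfies $\lambda(x)=\lambda(y)=1$, then $x\leq y$.
\end{lemma}

\begin{proof}
Let $x'\ll x''\ll x$. For any $D$ as in Lemma \ref{functionals} (i),
\[
D(x')\leq\widetilde D(x'')\leq\widetilde D(x)\leq\widetilde D(y)\leq D(y).
\]
First take $D$ to be $0$ on the elements majorized by a finite multiple of $y$, and $\infty$ elsewhere. This shows that $x'\leq my$ for some $m$. Next take any $D$ with $D(y)=1$. Under either hypothesis the three middle terms cannot all equal $1$, and so $D(x')<1$. By (R1), $x'\leq y$. As $x'\ll x$ is arbitrary, $x\leq y$.
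\end{proof}

\begin{proposition}\label{soft}
(i) Every purely non-compact element of $S$ is soft.

(ii) If $A$ absorbs $Z$ then every soft element of $S$ is purely non-compact.
\end{proposition}

\begin{proof}
(i) Let $x=[a]$ be purely non-compact, and suppose that $\lambda(x')=\lambda(x)<\infty$ for some $x'\ll x$. We must show that $\lambda(x)=0$. Choose $\epsilon>0$ with $x'\leq[(a-\epsilon)_+]$, and set $c=(\epsilon a-a^2)_+$. Since $c$ is orthogonal to $(a-\epsilon)_+$, we have $x'+[c]\leq x$, and so $\lambda([c])=0$. Let $I$ be the ideal generated by $c$. Every $d\in I^+$ satisfies $[d]\leq\sup_n n[c]$, and hence $\lambda([d])=0$.

The spectrum of $a_I$ does not meet $(0,\epsilon)$. So $x_I\ll x_I$, and therefore $2x_I=x_I$. Write $2x=[b]$ and let $\eta>0$. There is $w\in A\otimes\mathcal K$ with $\|(b-waw^*)_I\|<\eta$. Then $d=(b-waw^*-\eta)_+$ belongs to $I$, and $b-\eta\leq waw^*+d$. Multiplying on both sides by $(b-\eta)_+$, we obtain
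\[
[(b-\eta)_+]=[(b-\eta)_+^3]\leq[waw^*+d]\leq x+[d].
\]
Applying $\lambda$ and letting $\eta\to0$ gives $2\lambda(x)\leq\lambda(x)$. Thus $\lambda(x)=0$.

(ii) Let $x$ be soft and $x_I\ll x_I$. Then $x_I=x'_I$ for some $x'\ll x$. A functional on $\Cu(A/I)$ pulls back to a functional on $S$ with the same value at $x'$ and $x$, and by softness this value is $0$ or $\infty$. Hence $\widehat{2x_I}=\widehat{x_I}$, and no functional has the value $1$ at $x_I$. Since $Z$ is simple and nuclear, the quotients of $A\otimes Z$ have the form $(A/J)\otimes Z$, and so $A/I$ absorbs $Z$. By (R2) and Lemma \ref{comparison}, applied to $A/I$, we get $2x_I\leq x_I$.
\end{proof}

\begin{theorem}[Elliott, Robert, and Santiago]\label{main}
Let $A$ be a C*-algebra.

(i) If $\Cu(A)$ is almost unperforated, $x,y\in\Cu(A)$, and $x$ is purely non-compact, then $x\leq y$ is equivalent to $\widehat x\leq\widehat y$.

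(ii) If $A$ absorbs $Z$, then the purely non-compact elements form a subsemigroup of $\Cu(A)$, and $x\mapsto\widehat x$ is an isomorphism of this ordered semigroup onto $\LL(\F(\Cu(A)))$.
\end{theorem}

\begin{proof}
(i) This follows from Proposition \ref{soft} (i) and Lemma \ref{comparison}.

(ii) By Proposition \ref{soft} the purely non-compact elements are the soft ones, so they form a subsemigroup. The map $x\mapsto\widehat x$ on this subsemigroup is additive, takes values in $\LL(\F(S))$ by Proposition \ref{inL}, and is an order embedding by (R2) and (i). Let us show that it is onto.

Let $f=\sup h_n$, with $(h_n)$ increasing and satisfying \eqref{L}. Fix numbers $0<r_1<s_1<r_2<s_2<\cdots$ converging to $1$. Given $n$, choose $k\in\N$ with $(1+\frac1k)r_n<s_n$. By Corollary \ref{sandwich} there are $x$ and $m$ such that
\[
(1+\tfrac1k)\,r_nh_n\leq\widehat x/m\leq s_nh_{n+1}.
\]
By (R3) there is $y_n\in S$ with $km\,y_n\leq kx\leq(km+1)y_n$. Then $\widehat{y_n}\leq\widehat x/m\leq(1+\frac1k)\widehat{y_n}$, whence
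\begin{equation}\label{yn}
r_nh_n\leq\widehat{y_n}\leq s_nh_{n+1}.
\end{equation}
In particular $\widehat{y_n}\leq(s_n/r_{n+1})\,\widehat{y_{n+1}}$. Since $s_n/r_{n+1}<1$, Lemma \ref{comparison} gives $y_n\leq y_{n+1}$. Set $y=\sup y_n$. By \eqref{yn}, $\widehat y=f$. If $y'\ll y$ then $y'\leq y_n$ for some $n$, and so $\widehat{y'}\leq s_n\widehat y$. Thus $y$ is soft, that is, purely non-compact.
\end{proof}

\section{The dual cone in the separable case}

Robert asked in \cite[Question 1]{robert09} whether, for a separable C*-algebra, the dual of the cone of traces contains all the lower semicontinuous linear functions; see \cite{cantier} for recent partial results. Theorem \ref{separation} answers the corresponding question for functionals (cf.~\cite[Section 13]{gp}).

\begin{corollary}
If $A$ is separable then $\LL(\F(\Cu(A)))=\LS(\F(\Cu(A)))$.
\end{corollary}

\begin{proof}
Let $f\in\LS(\F(S))$, and let $G$ be the set of $g\in\LS(\F(S))$ with $\overline{\Set(g)}\subseteq\Set(f)$.

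Let us first show that $f$ is the supremum of countably many $g_1,g_2,\ldots\in G$. Let $S_0$ consist of the classes $[(a-\epsilon)_+]$, with $\epsilon>0$ rational and $a$ in a countable dense subset of $(A\otimes\mathcal K)^+$. Whenever $x'\ll x$, there is $z\in S_0$ with $x'\leq z\ll x$. If $f(\lambda)>1$, then Theorem \ref{separation}, applied to the closed convex set $\{\lambda\}$, gives $\widehat x/m\leq f$ with $\lambda(x)>m$. Choose $z\in S_0$ with $z\ll x$, and a positive rational $q<1/m$, such that $q\lambda(z)>1$. By \eqref{topology}, $q\widehat z\in G$. So $\Set(f)$ is covered by the sets $\Set(q\widehat z)$ for countably many $q\widehat z\in G$, as required.

Now let $g,g'\in G$. The sets $C=\overline{\Set(g)}$ and $C'=\overline{\Set(g')}$ are compact, and are convex by \eqref{topology}. Let $K$ be the convex hull of $C\cup C'$. A point $\nu\in\overline K$ outside $C\cup C'$ is the limit of a net $t_i\lambda_i+(1-t_i)\lambda_i'$, where we may assume that $t_i\to t$, $\lambda_i\to\lambda\in C$, and $\lambda'_i\to\lambda'\in C'$. By \eqref{topology}, $\nu\geq t\lambda+(1-t)\lambda'$, a term with coefficient $0$ being omitted. So $f(\nu)>1$, by Lemma \ref{functionals} (iii). Theorem \ref{separation} now gives $\widehat x/m\leq f$ with $C\cup C'\subseteq\Set(\widehat x/m)$.

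By Proposition \ref{inL}, $\widehat x/m$ is the supremum of an increasing sequence $(k_j)$ satisfying \eqref{L}. After multiplying $k_j$ by $1-2^{-j}$ we have $k_j\in G$, by Corollary \ref{sandwich}. By compactness, $C\cup C'\subseteq\Set(k_j)$ for some $j$. Thus $h=k_j$ and $h'=k_{j+1}$ are elements of $G$ such that $g,g'\leq h\leq h'$ and $h$ is continuous wherever $h'$ is finite.

Starting from $h_0'=0$, apply this construction to $g_n$ and $h'_{n-1}$ to obtain $h_n$ and $h_n'$. The sequence $(h_n)$ is increasing, satisfies \eqref{L}, and has supremum $f$.
\end{proof}

\end{document}
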